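\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\xac}{{\mathcal X_{ac}}}
\DeclareMathOperator{\diam}{diam}

\title{Torsion-free groups have no fixed point property on acyclic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Smith's fixed point theorem for all countable groups: such a group acts freely on a finite dimensional mod-$p$ acyclic compactum if and only if it has no element of order $p$, and it then acts freely on a one-dimensional one. We also prove that every non-trivial countable torsion-free group acts without a global fixed point on a one-dimensional space that is acyclic over the integers. This space is the line if the group is left-orderable, and a tree-like continuum otherwise. It follows that the fixed point theorem of Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\c atkowski has no torsion-free version. In particular, the recent fixed point theorems for torsion-free groups acting on CW-complexes do not extend to compact metric spaces, even in dimension one.
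\end{abstract}

\subjclass[2020]{Primary 20F65, 55M35; Secondary 54F15, 54H25, 20F60}
\keywords{Acyclic spaces, Smith theory, tree-like continua, left-orderable groups}

\maketitle

\section{Introduction}

We give two templates for building group actions on one-dimensional acyclic spaces. Each starts from an action on a compact totally disconnected space, and produces an action on an acyclic space whose stabilizers are no larger. Neither places any finiteness condition on the group. We use them to show that there can be no fixed point theorem for finite dimensional acyclic spaces in the absence of torsion.

All actions are by homeomorphisms, cohomology is \v Cech cohomology, and dimension is covering dimension. A space is \emph{mod-$p$ acyclic} if its cohomology with coefficients in $\Z/p$ is that of a point, and \emph{acyclic} if this holds for every coefficient group. As in \cite{ABJLMS}, $\xac$ denotes the class of finite dimensional Hausdorff spaces that are mod-$p$ acyclic for some prime $p$. A \emph{curve} is a compact connected metrizable space of dimension one. It is \emph{tree-like} if it is an inverse limit of finite trees. Tree-like curves are acyclic.

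\begin{thm}\label{thm:tree}
Every countable torsion-free group acts on a tree-like curve in such a way that all point stabilizers are left-orderable.
\end{thm}

If the group is not itself left-orderable, this action has no global fixed point. A non-trivial countable left-orderable group acts faithfully on $\R$ preserving the orientation \cite[Thm.~6.8]{Ghys}, and so acts without a global fixed point on a component of the complement of its fixed set. We deduce:

\begin{corollary}\label{cor:nofp}
Every non-trivial countable torsion-free group acts without a global fixed point on a one-dimensional, acyclic, locally compact metrizable space.
\end{corollary}

For mod-$p$ coefficients we obtain free actions, and an exact criterion.

\begin{thm}\label{thm:free}
Let $G$ be a countable group and $\pi$ a non-empty set of primes. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has no element whose order lies in $\pi$;
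\item[(ii)] for each $p\in\pi$, the group $G$ acts freely on some finite dimensional, paracompact, mod-$p$ acyclic Hausdorff space;
\item[(iii)] $G$ acts freely on a curve that is mod-$p$ acyclic for every $p\in\pi$.
\end{itemize}
\end{thm}

That (ii) implies (i) is Smith's theorem \cite[Thm.~III.7.11]{Bredon}, and (iii) clearly implies (ii). The new assertion is that (i) implies (iii). Thus Smith's obstruction to a free action is the only one, and when it vanishes dimension one is enough. Cellular actions behave very differently. A group acting freely on an $n$-dimensional mod-$p$ acyclic CW-complex has cohomological dimension at most $n$ over $\Z/p$, and for $n=1$ it is a free group.

The main theorem of \cite{ABJLMS} provides infinite finitely generated groups that fix a point whenever they act on a space in $\xac$. Those groups are assembled from finite $p$-groups, for all primes $p$. Applying Theorem~\ref{thm:free} to quotients shows that none of these primes can be dispensed with.

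\begin{corollary}\label{cor:primes}
Suppose that a countable group fixes a point in every action on a curve in $\xac$. Then each of its non-trivial quotients contains elements of every prime order. In particular, no non-trivial countable group that is torsion-free, or of finite exponent, has the fixed point property of \cite[Thm.~1.1]{ABJLMS}.
\end{corollary}

Kropholler and Leary asked for torsion-free groups that fix a point in every finite dimensional contractible CW-complex. Fournier-Facio and Sun \cite{FS}, who record the question, constructed finitely generated examples. Petrosyan \cite{Pet} then found finitely generated torsion-free groups that fix a point in every finite dimensional CW-complex with finite Betti numbers. These results suggest that \cite[Thm.~1.1]{ABJLMS} might have a torsion-free version in its full topological generality. Corollary~\ref{cor:nofp} shows that it does not. Moreover, each of the groups of \cite{FS,Pet} acts freely on a curve that is mod-$p$ acyclic for all $p$.

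There is a similar contrast with rigidity theory in dimension one. Duchesne and Monod \cite{DM} proved that a lattice in a simple Lie group of higher rank preserves a point or a pair of points whenever it acts on a dendrite, that is, on a locally connected tree-like curve. By a theorem of Witte \cite{Witte}, no subgroup of finite index in ${\rm SL}(n,\Z)$, $n\ge3$, is left-orderable. So Theorem~\ref{thm:tree} shows that local connectedness is essential.

\begin{corollary}\label{cor:lattice}
For $n\geq3$, every torsion-free subgroup of finite index in ${\rm SL}(n,\Z)$ acts on a tree-like curve with no finite orbit.
\end{corollary}

Our strategy is the same for both theorems. The input is a \emph{split system} over a $G$-set $\Lambda$ (Definition~\ref{def:split}). It consists of a finite set $Y_F$ of configurations on each finite subset $F\subset\Lambda$, with restriction maps and with a rule for extending a configuration to one more point. The rule need not be equivariant. The main example is the set of linear orders on $F$. The group acts on the compact space $Y=\varprojlim Y_F$, and hence on the join $Y*Y$.

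\medskip
\noindent\emph{Template {\bf T}: tree-like curves.} If $G$ acts freely on the set of non-empty finite subsets of $\Lambda$, then $G$ acts on a tree-like curve that maps equivariantly to $Y*Y$.

\medskip
\noindent\emph{Template ${\bf A}_\pi$: mod-$p$ acyclic curves.} If the stabilizer of each non-empty finite subset of $\Lambda$ is virtually cyclic and has no element whose order lies in $\pi$, then $G$ acts on a curve that is mod-$p$ acyclic for every $p\in\pi$ and maps equivariantly to $Y*Y$.

\medskip
The space $Y*Y$ is the inverse limit of the finite graphs $Y_F*Y_F$. We replace these graphs by their universal covers, or by profinite versions of them, one orbit of subsets $F$ at a time. Since $F$ has a small stabilizer, equivariance costs almost nothing. The difficulty is to make the cover chosen for $F$ compatible with those already chosen for all the subsets of $F$, and the extension rule is used for this. Template~{\bf T} needs one more ingredient, an estimate showing that the infinitely many later steps only ever visit a finite part of each universal cover. This is Proposition~\ref{prop:path}.

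Split systems are introduced in Section~\ref{sec:split}. Template~{\bf T} and Theorem~\ref{thm:tree} are proved in Section~\ref{sec:tree}. Template~${\bf A}_\pi$ and Theorem~\ref{thm:free} are proved in Section~\ref{sec:free}, which ends with the questions that we have not settled.

Our way of correcting a path one coordinate at a time is adapted from Moore's proof that simplicial groups are Kan complexes \cite[Thm.~17.1]{May}, and the induction over finite subsets is the one familiar from Reedy diagrams. The closest earlier results that we know concern $G=\Z$. For this group Theorem~\ref{thm:free} is illustrated by a translation of a solenoid. Bellamy \cite{Bellamy} found a tree-like curve with a fixed-point-free self-map, and Minc \cite{Minc} found one with a free action of $\Z$. We do not use these examples, and Theorem~\ref{thm:tree} does not recover them, because $\Z$ is left-orderable. The fixed point problem for actions on compact convex sets of arbitrary dimension is studied by Monod, Tamuz and Teryoshin \cite{MTT}.

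\section{Split systems and their graphs}\label{sec:split}

From now on $G$ is a countable group and $\Lambda$ is a countable $G$-set. The letters $E$ and $F$ denote finite subsets of $\Lambda$, and $E-a$ stands for $E\setminus\{a\}$.

\begin{definition}\label{def:split}
A \emph{split system} over $\Lambda$ consists of the following data.
\begin{itemize}
\item[(1)] A non-empty finite set $Y_F$ for each $F$, with $Y_\emptyset$ a single point.
\item[(2)] Maps $r_F:Y_E\to Y_F$ for $F\subset E$, such that $r_F$ is the identity on $Y_F$ and $r_{F'}r_F=r_{F'}$ for $F'\subset F$.
\item[(3)] Bijections $g:Y_F\to Y_{gF}$ for $g\in G$, which define an action of $G$ on $\bigsqcup_FY_F$ and satisfy $gr_F=r_{gF}g$.
\item[(4)] Maps $s_a:Y_{E-a}\to Y_E$ for $a\in E$, such that for all $F\subset E$,
$$
r_Fs_a=r_F\ \text{ if } a\notin F,\qquad r_Fs_a=s_ar_{F-a}\ \text{ if } a\in F.
$$
\end{itemize}
\end{definition}

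No relation between $s_a$ and the action of $G$ is required. By (4), every $r_F$ is surjective. We write $Y=\varprojlim Y_F$.

\begin{examples}\label{ex:split}
(1) Let $Y_F$ be the set of linear orders on $F$. Let $r_F$ be restriction, and let $s_a$ adjoin $a$ as the greatest element. Then $Y$ is the space of all linear orders on the set $\Lambda$.

(2) Let $\Omega\to\Lambda$ be a surjective map of $G$-sets with finite fibres $\Omega_a$, and choose a point $\omega_a$ in each fibre. Let $Y_F=\prod_{a\in F}\Omega_a$. Let $r_F$ be projection, and let $s_a$ insert the coordinate $\omega_a$. Then $Y=\prod_{a\in\Lambda}\Omega_a$.
\end{examples}

Given a split system, let $X_F=Y_F*Y_F$. This is the complete bipartite graph with parts $Y_F\times\{0\}$ and $Y_F\times\{1\}$. In particular, $X_\emptyset$ is a single edge. The maps $r_F$, $g$ and $s_a$ induce simplicial maps of these graphs, which we denote by the same letters. They preserve the two parts and satisfy the same identities. We have $\varprojlim X_F=Y*Y$.

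\begin{remark}\label{rem:stab}
A point of $Y*Y$ has at least one well-defined coordinate in $Y$, and its stabilizer fixes that coordinate. So if a $G$-space maps equivariantly to $Y*Y$, then each of its point stabilizers fixes a point of $Y$.
\end{remark}

All paths are edge paths, and $\bar w$ is the reverse of $w$. A \emph{spur} is a path that crosses one edge and returns along it.

Let $a\in E$ and let $x$ be a vertex of $X_E$. The vertices $x$ and $s_ar_{E-a}(x)$ lie in the same part, so we may fix a path $e$ of length two from the first to the second. For a loop $\ell$ in $X_{E-a}$ based at $r_{E-a}(x)$, put
$$
\ell^+=e\cdot s_a(\ell)\cdot\bar e .
$$
This is a loop in $X_E$ based at $x$.

\begin{lemma}\label{lem:plus}
Let $F\subset E$.
\begin{itemize}
\item[(a)] If $a\notin F$, then $r_F(e)$ is a spur and $r_F(\ell^+)=r_F(e)\cdot r_F(\ell)\cdot r_F(\bar e)$.
\item[(b)] If $a\in F$, then $r_F(\ell^+)=r_F(e)\cdot s_a(r_{F-a}\ell)\cdot r_F(\bar e)$.
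\end{itemize}
\end{lemma}

\begin{proof}
Both formulas follow from Definition~\ref{def:split}(4). In case (a), the two ends of $e$ have the same image in $X_F$. Since $X_F$ has no multiple edges, a closed path of length two is a spur.
\end{proof}

\begin{definition}\label{def:cover}
A \emph{system of covers} consists of a space $U_F$ with a map to $X_F$ for each $F$, together with:
\begin{itemize}
\item[(1)] maps $\rho_F:U_E\to U_F$ for $F\subset E$ that cover $r_F$, such that $\rho_F$ is the identity on $U_F$ and $\rho_{F'}\rho_F=\rho_{F'}$ for $F'\subset F$;
\item[(2)] homeomorphisms $g:U_F\to U_{gF}$ that cover $g:X_F\to X_{gF}$, define an action of $G$ on $\bigsqcup_F U_F$, and satisfy $g\rho_F=\rho_{gF}g$.
\end{itemize}
\end{definition}

For any system of covers, $G$ acts on $\varprojlim U_F$, and this space maps equivariantly to $Y*Y$. We shall build such systems by induction on the size of $F$, starting from $U_\emptyset=X_\emptyset$ with the trivial action.

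\begin{remark}\label{rem:induct}
Suppose that the system has been defined on all sets of size less than $n$. To extend it to sets of size $n$, it suffices to treat one set $E$ in each orbit. Let $H$ be the stabilizer of $E$. We must provide:
\begin{itemize}
\item a space $U_E$ over $X_E$, with maps $\rho_F:U_E\to U_F$ as in (1);
\item an action of $H$ on $U_E$ that covers its action on $X_E$ and satisfies $h\rho_F=\rho_{hF}h$.
\end{itemize}
The spaces $U_{gE}$ are then the fibres of $G\times_HU_E\to G/H$, and the maps out of them are determined by equivariance.
\end{remark}

We shall use three standard facts about an inverse limit of non-empty compact metrizable spaces over a countable directed set. It is non-empty, compact and metrizable, and it is connected if all the terms are. It has dimension at most one if all the terms do \cite{Eng}. Its cohomology is the direct limit of the cohomology of the terms \cite[Ch.~X]{ES}.

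Each of the limits below is connected, and its terms all map onto the edge $X_\emptyset$. By compactness the limit also maps onto $X_\emptyset$. So it is not a point, and its dimension is exactly one.

\section{Finite subtrees of universal covers}\label{sec:tree}

In this section we assume that $G$ acts freely on the set of non-empty finite subsets of $\Lambda$. We first describe a system of covers with some extra structure. We then prove the estimate needed to construct it, and finally we cut it down to a system of finite trees.

\subsection{The inductive hypothesis}

We shall construct a system of covers in which $U_F$ is a universal cover of $X_F$. Thus $U_F$ is a locally finite tree. We give its edges length one, and note that the maps $\rho_F$ are simplicial.

For every vertex $x$ of $X_F$ we shall also choose a vertex $\sigma_F(x)$ of $U_F$ above $x$. If $x$ is a vertex of $X_E$ and $F\subset E$, we abbreviate $\sigma_F(r_Fx)$ to $\sigma_F(x)$. Let $C_F$ be the convex hull in $U_F$ of the finitely many vertices $\sigma_F(x)$.

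Define numbers $D_F$ and $R_F$, and a finite subtree $B_F\subset U_F$, by induction on $|F|$. Put $D_\emptyset=0$ and
$$
D_F=\max_{a\in F}\,\diam B_{F-a}\quad(F\neq\emptyset),\qquad R_F=3+|F|\,(D_F+4),
$$
and let $B_F$ be the closed $R_F$-neighbourhood of $C_F$. We require:
\begin{itemize}
\item[(H1)] $g\sigma_F(x)=\sigma_{gF}(gx)$ for all $g\in G$, and $\rho_F\sigma_E(x)=\sigma_F(x)$ for all $F\subset E$;
\item[(H2)] $\rho_F(C_E)\subset B_F$ for all $F\subset E$.
\end{itemize}
The point of (H2) is that $B_F$ does not depend on $E$. Note that (H1) gives $gC_F=C_{gF}$, and hence $gB_F=B_{gF}$. For $F=\emptyset$ we have $U_F=X_F=C_F=B_F$, and the conditions hold.

\subsection{Paths with bounded projections}

Let $E$ have $n\ge1$ elements. Suppose that the data above have been constructed, and satisfy (H1) and (H2), on all sets of size less than $n$.

Fix a vertex $o$ of $X_E$. For a path $w$ in $X_E$ starting at $o$ and a proper subset $F\subsetneq E$, let $w^F$ be the lift of $r_F(w)$ to $U_F$ that starts at $\sigma_F(o)$. By (H1) and uniqueness of lifts,
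\begin{equation}\label{eq:compat}
\rho_{F'}(w^F)=w^{F'}\qquad\text{for } F'\subset F.
\end{equation}

\begin{proposition}\label{prop:path}
For every vertex $x$ of $X_E$ there is a path $w$ from $o$ to $x$ such that, for every $F\subsetneq E$, the path $w^F$ lies in $B_F$ and ends at $\sigma_F(x)$.
\end{proposition}

\begin{proof}
Write $E=\{a_1,\dots,a_n\}$. We construct paths $w_0,\dots,w_n$ from $o$ to $x$. Let $z_i^F$ denote the terminal vertex of $w_i^F$, and put $k_i(F)=|F\cap\{a_1,\dots,a_i\}|$. We shall arrange that, for every $F\subsetneq E$:
\begin{itemize}
\item[(1)] $w_i^F$ lies in $B_F$;
\item[(2)] $d(z_i^F,C_F)\le 2+k_i(F)\,(D_F+4)$;
\item[(3)] if $a_j\notin F$ for some $j\le i$, then $z_i^F=\sigma_F(x)$.
\end{itemize}
A proper subset of $E$ omits some $a_j$, so $w=w_n$ will have the required properties.

Let $w_0$ be any path of length at most two from $o$ to $x$. Conditions (1) and (2) hold because $w_0^F$ starts in $C_F$, and (3) is vacuous.

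Suppose that $w_{i-1}$ has been constructed, and put $a=a_i$. Let $\tilde\gamma$ be the geodesic from $\sigma_{E-a}(o)$ to $\sigma_{E-a}(x)$ in the tree $U_{E-a}$. It lies in $C_{E-a}$. Let $\gamma$ be its image in $X_{E-a}$, and define
$$
\ell=r_{E-a}(\bar w_{i-1})\cdot\gamma,\qquad w_i=w_{i-1}\cdot\ell^+ .
$$
Here $\ell$ is a loop based at $r_{E-a}(x)$, and $\ell^+$ is the loop based at $x$ that was defined in Section~\ref{sec:split}.

For $F\subset E-a$, consider the lift of $r_F(\ell)$ that starts at $z_{i-1}^F$. It runs backwards along $w_{i-1}^F$ and then along $\rho_F(\tilde\gamma)$. By (1) for $w_{i-1}$, together with (H1) and (H2), we obtain:
\begin{itemize}
\item[($*$)] for $F\subset E-a$, the lift of $r_F(\ell)$ starting at $z_{i-1}^F$ lies in $B_F$ and ends at $\sigma_F(x)$.
\end{itemize}
Now fix $F\subsetneq E$. The path $w_i^F$ is $w_{i-1}^F$ followed by the lift $\lambda$ of $r_F(\ell^+)$ that starts at $z_{i-1}^F$. There are two cases.

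\smallskip
\emph{Case 1: $a\notin F$.} By Lemma~\ref{lem:plus}(a), the path $\lambda$ consists of a spur at $z_{i-1}^F$, then the path described in $(*)$, then a spur at $\sigma_F(x)$. So $z_i^F=\sigma_F(x)$, which gives (2) and (3). By (2) for $w_{i-1}$, the first spur stays within distance $3+|F|(D_F+4)=R_F$ of $C_F$. The second stays within distance one of $C_F$. This gives (1).

\smallskip
\emph{Case 2: $a\in F$.} By Lemma~\ref{lem:plus}(b), the path $\lambda$ consists of two edges, then a lift of $s_a(r_{F-a}\ell)$, then two more edges. By $(*)$ applied to $F-a$, the loop $r_{F-a}(\ell)$ has a lift $\mu$ that lies in $B_{F-a}$. Thus $\mu$ has diameter at most $D_F$.

Since $U_{F-a}$ is simply connected, the map $s_a:X_{F-a}\to X_F$ lifts to a simplicial map $U_{F-a}\to U_F$. We may choose this lift so that it carries $\mu$ to the middle part of $\lambda$. Simplicial maps do not increase distances, so all of $\lambda$ lies within distance $D_F+4$ of $z_{i-1}^F$. As $k_i(F)=k_{i-1}(F)+1$, condition (2) for $w_{i-1}$ shows that all of $\lambda$ lies within distance
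$$
2+k_i(F)(D_F+4)\le R_F
$$
of $C_F$. This gives (1) and (2).

For (3), suppose that $a_j\notin F$ for some $j\le i$. Then $j<i$, so $z_{i-1}^F=\sigma_F(x)$. By \eqref{eq:compat} we get $z_{i-1}^{F-a}=\sigma_{F-a}(x)$, and so $\mu$ is closed by $(*)$. Hence $r_{F-a}(\ell)$ is null-homotopic. By Lemma~\ref{lem:plus}(b), so is $r_F(\ell^+)$. Therefore $\lambda$ is closed, and $z_i^F=z_{i-1}^F=\sigma_F(x)$.
\end{proof}

\subsection{Tree-like curves, and the proof of Theorem~\ref{thm:tree}}

We now complete the inductive step. Take one set $E$ from each orbit of sets of size $n$, and fix a vertex $o$ of $X_E$. Let $U_E$ be a universal cover of $X_E$, with a base vertex $\tilde o$ above $o$. For $F\subsetneq E$, let $\rho_F:U_E\to U_F$ be the lift of $r_F$ that sends $\tilde o$ to $\sigma_F(o)$. Uniqueness of lifts gives $\rho_{F'}\rho_F=\rho_{F'}$.

For each vertex $x$ of $X_E$, choose a path $w_x$ as in Proposition~\ref{prop:path}. Let $\tilde w_x$ be its lift starting at $\tilde o$, and let $\sigma_E(x)$ be the terminal vertex of $\tilde w_x$. Since $\rho_F(\tilde w_x)=w_x^F$, we have $\rho_F\sigma_E(x)=\sigma_F(x)$.

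The union of the paths $\tilde w_x$ is a subtree that contains every $\sigma_E(x)$, so it contains $C_E$. Hence $\rho_F(C_E)\subset B_F$ for all $F\subsetneq E$. The inclusion $C_E\subset B_E$ holds by definition.

The stabilizer of $E$ is trivial. We may therefore transport all these data to the other sets in the orbit of $E$, as in Remark~\ref{rem:induct}. Conditions (H1) and (H2) then hold on all sets of size at most $n$. This completes the induction.

\begin{thm}\label{thm:templateT}
Template~{\bf T} is valid.
\end{thm}

\begin{proof}
For each $F$, put
$$
T_F=\bigcup_{E\supset F}\rho_F(C_E)\ \subset\ U_F .
$$
Each $\rho_F(C_E)$ is a subtree. It contains $C_F$, by (H1) and the surjectivity of $r_F$. So $T_F$ is a subtree. By (H2) it lies in $B_F$, and therefore it is finite.

The definition gives $gT_F=T_{gF}$, and $\rho_F(T_E)\subset T_F$ for $F\subset E$. Thus $T=\varprojlim T_F$ is a $G$-invariant subspace of $\varprojlim U_F$. It is a tree-like curve, and it maps equivariantly to $Y*Y$.
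\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\Lambda=G$, with the action by left multiplication. An element that preserves a non-empty finite subset of $G$ has finite order, and so it is trivial. Hence Template~{\bf T} applies to the system of linear orders in Example~\ref{ex:split}(1). Let $T$ be the resulting curve, and let $S$ be the stabilizer of a point of $T$. By Remark~\ref{rem:stab}, there is a linear order on $G$ that is invariant under left multiplication by $S$. Its restriction to $S$ is a left order.
\end{proof}

\section{Free actions on mod-$p$ acyclic curves}\label{sec:free}

In this section we establish Template~${\bf A}_\pi$. The covers will be compact from the start, so no estimate is needed. On the other hand, the sets $E$ now have non-trivial stabilizers, and we must lift their actions.

\subsection{Universal $\pi$-covers}

Let $X$ be a finite connected graph with at least one edge, and let $x$ be a vertex. Write $\Pi(X,x)$ for the pro-$\pi$ completion of the fundamental group of $X$ at $x$. Consider the connected, pointed, regular covers of $X$ whose deck groups are finite $\pi$-groups. A \emph{universal $\pi$-cover} of $X$ is a space $U$ over $X$ that is isomorphic to their inverse limit. Up to isomorphism it does not depend on $x$.

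Ordinary covering theory, applied to the terms of the limit, gives the following facts.
\begin{itemize}
\item[(P1)] Path lifting defines a continuous, simply transitive right action of $\Pi(X,x)$ on the fibre of $U$ above $x$. The deck group of $U$, with the topology of uniform convergence, is a pro-$\pi$ group.
\item[(P2)] Let $f:X\to X'$ be simplicial, and let $U'$ be a universal $\pi$-cover of $X'$. Given $u\in U$ above $x$ and $u'\in U'$ above $f(x)$, there is a unique continuous lift $\hat f:U\to U'$ of $f$ with $\hat f(u)=u'$. It satisfies $\hat f(u\ell)=u'f_*(\ell)$ for all $\ell\in\Pi(X,x)$.
\item[(P3)] $U$ is a curve, and it is mod-$p$ acyclic for every $p\in\pi$.
\end{itemize}
To check acyclicity in (P3), take a class in $H^1(\,\cdot\,;\Z/p)$ of one of the finite covers. It vanishes on a further regular cover of degree at most $p$. The regular closure of that cover over $X$ again has a $\pi$-group as its deck group. So the class vanishes in the direct limit.

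\subsection{Two lifting lemmas}

If $x$ is a vertex of $X_E$ and $F\subset E$, we say that a point of $U_F$ lies \emph{above $x$} if it lies above $r_F(x)$.

\begin{lemma}\label{lem:kan}
Suppose that universal $\pi$-covers $U_F$ of $X_F$ are given for all $F\subset E$, with maps $\rho_F$ as in Definition~\ref{def:cover}(1). Let $x$ be a vertex of $X_E$, and let $a_1,\dots,a_k$ be distinct elements of $E$. Let $u_j\in U_{E-a_j}$, for $1\le j\le k$, be points above $x$ such that $u_i$ and $u_j$ have the same image in $U_{E-a_i-a_j}$ whenever $i\ne j$. Then there is a point $u\in U_E$ above $x$ with $\rho_{E-a_j}(u)=u_j$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $\Pi_F=\Pi(X_F,r_Fx)$ and $a=a_k$. The operation $\ell\mapsto\ell^+$ induces a homomorphism of fundamental groups, and hence a continuous homomorphism $\Pi_{E-a}\to\Pi_E$, which we denote in the same way. By Lemma~\ref{lem:plus}(a), its composite with $\Pi_E\to\Pi_{E-a}$ is the identity. By Lemma~\ref{lem:plus}(b), for $j<k$ its composite with $\Pi_E\to\Pi_{E-a_j}$ factors through the map $\Pi_{E-a}\to\Pi_{E-a-a_j}$.

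By induction there is $v\in U_E$ above $x$ with $\rho_{E-a_j}(v)=u_j$ for all $j<k$. Choose $\ell\in\Pi_{E-a}$ with $\rho_{E-a}(v)\,\ell=u_k$. For $j<k$, the points $\rho_{E-a}(v)$ and $u_k$ have the same image in $U_{E-a-a_j}$, namely the image of $u_j$. By (P1) and (P2), the element $\ell$ has trivial image in $\Pi_{E-a-a_j}$. Hence $\ell^+$ has trivial image in $\Pi_{E-a_j}$. The point $u=v\,\ell^+$ therefore has all the required images.
\end{proof}

\begin{lemma}\label{lem:splits}
Let $1\to K\to\widehat H\to H\to1$ be an extension of groups in which $K$ is a pro-$\pi$ group, and $\widehat H$ acts on $K$ by continuous automorphisms. If $H$ is virtually cyclic and has no element whose order lies in $\pi$, then the extension splits.
\end{lemma}

\begin{proof}
The preimage of a finite subgroup $A\le H$ is a profinite group in which $K$ is an open normal subgroup, and no prime in $\pi$ divides $|A|$. By the Schur--Zassenhaus theorem for profinite groups \cite[Thm.~2.3.15]{RZ}, the subgroup $A$ lifts to $\widehat H$, and any two lifts are conjugate by an element of $K$. This proves the lemma when $H$ is finite.

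If $H$ is infinite, it has the form $A\rtimes\langle t\rangle$ or $A*_CB$, with $A$ and $B$ finite \cite[Thm.~5.12]{SW}. In the first case, choose a lift $\hat A$ of $A$ and a lift $\hat t$ of $t$. Then $\hat t\hat A\hat t^{-1}$ is another lift of $A$. After multiplying $\hat t$ by an element of $K$, we may assume that $\hat t$ normalizes $\hat A$. The subgroup $\hat A\rtimes\langle\hat t\rangle$ is then a lift of $H$. In the second case, lift $A$ and $B$. After conjugating the lift of $B$ by an element of $K$, the two resulting lifts of $C$ agree, and we obtain a splitting.
\end{proof}

\subsection{The construction, and the proof of Theorem~\ref{thm:free}}

\begin{thm}\label{thm:templateA}
Template~${\bf A}_\pi$ is valid.
\end{thm}

\begin{proof}
We construct a system of covers in which each $U_F$ is a universal $\pi$-cover of $X_F$. By (P3) and the facts recalled at the end of Section~\ref{sec:split}, the space $\varprojlim U_F$ will be the required curve.

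Suppose that the system has been defined on all sets of size less than $n$. Let $E=\{a_1,\dots,a_n\}$ represent an orbit, let $H$ be its stabilizer, and fix a vertex $o$ of $X_E$. Call a family of points $u_F\in U_F$, indexed by the proper subsets $F$ of $E$, \emph{compatible} if $\rho_{F'}(u_F)=u_{F'}$ whenever $F'\subset F$.

\smallskip
\emph{Step 1: there is a compatible family above $o$.} We choose points $u_i\in U_{E-a_i}$ above $o$, one at a time, so that $u_i$ and $u_j$ have the same image in $U_{E-a_i-a_j}$ for all $j<i$. Given $u_1,\dots,u_{i-1}$, let $v_j$ be the image of $u_j$ in $U_{E-a_i-a_j}$. The points $v_j$ satisfy the hypothesis of Lemma~\ref{lem:kan} for the set $E-a_i$, and that lemma provides $u_i$. For $F\subsetneq E$, put $u_F=\rho_F(u_i)$, where $a_i\notin F$. This is independent of the choice of $i$, and the family $(u_F)$ is compatible.

\smallskip
\emph{Step 2: the space $U_E$.} Take a universal $\pi$-cover $U_E$ of $X_E$ and a point $u\in U_E$ above $o$. Let $\rho_F:U_E\to U_F$ be the lift of $r_F$ that sends $u$ to $u_F$. The uniqueness in (P2) gives $\rho_{F'}\rho_F=\rho_{F'}$. So Lemma~\ref{lem:kan} now applies to $E$ itself. It shows that every compatible family above any vertex of $X_E$ is the family of images of some point of $U_E$.

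\smallskip
\emph{Step 3: the action of $H$.} Let $\widehat H$ be the group of pairs $(h,\varphi)$, where $h\in H$ and $\varphi$ is a homeomorphism of $U_E$ that covers $h$ and satisfies
\begin{equation}\label{eq:lift}
\rho_{hF}\,\varphi=h\,\rho_F\qquad\text{for all } F\subsetneq E.
\end{equation}
We claim that $\widehat H\to H$ is onto. Given $h\in H$, the points $hu_F\in U_{hF}$ form a compatible family above $h(o)$. By Step~2 there is $u'\in U_E$ above $h(o)$ with $\rho_{hF}(u')=hu_F$ for all $F\subsetneq E$. Let $\varphi$ be the lift of $h$ that sends $u$ to $u'$. It is a homeomorphism, since the lift of $h^{-1}$ sending $u'$ to $u$ is its inverse. The two sides of \eqref{eq:lift} are lifts of the same map $X_E\to X_{hF}$, and they agree at $u$. Hence they are equal, which proves the claim.

The kernel $K$ of $\widehat H\to H$ consists of the deck transformations $\varphi$ with $\rho_F\varphi=\rho_F$ for all $F\subsetneq E$. It is a closed subgroup of the deck group, so it is a pro-$\pi$ group. Conjugation by a homeomorphism of the compact space $U_E$ is continuous for the topology of uniform convergence. By Lemma~\ref{lem:splits}, the map $\widehat H\to H$ has a splitting. This is an action of $H$ on $U_E$ of the kind required in Remark~\ref{rem:induct}, and the induction is complete.
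\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
It remains to show that (i) implies (iii). For each non-trivial $g\in G$, choose a non-empty finite $\langle g\rangle$-set $\Omega_g$ in which $g$ has no fixed point. For instance, take $\langle g\rangle$ itself if $g$ has finite order, and $\langle g\rangle/\langle g^2\rangle$ otherwise. Apply Example~\ref{ex:split}(2) to the map
$$
\Omega=\bigsqcup_{g\ne1}G\times_{\langle g\rangle}\Omega_g\ \longrightarrow\ \Lambda=\bigsqcup_{g\neq1}G/\langle g\rangle .
$$
An element $g\ne1$ fixes the coset $\langle g\rangle$ in its own summand of $\Lambda$, and has no fixed point in the fibre above this coset. So $G$ acts freely on $Y$.

The stabilizer of a non-empty finite subset of $\Lambda$ has a subgroup of finite index that fixes a point of $\Lambda$. It is therefore virtually cyclic, and by (i) it has no element whose order lies in $\pi$. Template~${\bf A}_\pi$ gives an action of $G$ on a curve that is mod-$p$ acyclic for all $p\in\pi$. This action is free by Remark~\ref{rem:stab}.
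\end{proof}

\begin{remark}\label{rem:last}
We have not settled the following three questions.

(1) Does every non-trivial countable torsion-free group act without a global fixed point on a finite dimensional \emph{contractible} metrizable space? Our curves are acyclic only in the sense of \v Cech cohomology, which is the sense used to define $\xac$. By \cite{FS}, one cannot in general use CW-complexes.

(2) Does every countable torsion-free group act \emph{freely} on a finite dimensional compactum that is acyclic over the integers? Theorem~\ref{thm:tree} allows left-orderable stabilizers, and Theorem~\ref{thm:free} does not control rational cohomology.

(3) Which groups with $p$-torsion fix a point in every finite dimensional mod-$p$ acyclic space? Theorem~\ref{thm:free} gives a necessary condition, namely that every non-trivial quotient has $p$-torsion, and \cite{ABJLMS} gives a sufficient one.
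\end{remark}

\begin{thebibliography}{99}

\bibitem{ABJLMS} G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary, A. Minasyan and J. \'Swi\c atkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. \textbf{13} (2009), 1229--1263.

\bibitem{Bellamy} D. P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{DM} B. Duchesne and N. Monod, \emph{Group actions on dendrites and curves}, Ann. Inst. Fourier \textbf{68} (2018), 2277--2309.

\bibitem{ES} S. Eilenberg and N. Steenrod, \emph{Foundations of algebraic topology}, Princeton University Press, 1952.

\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{FS} F. Fournier-Facio and B. Sun, \emph{Dimensions of finitely generated simple groups and their subgroups}, arXiv:2503.01987.

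\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{May} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Minc} P. Minc, \emph{A periodic points free homeomorphism of a tree-like continuum}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1487--1519.

\bibitem{MTT} N. Monod, O. Tamuz and L. Teryoshin, \emph{Groups with the fixed-point property}, arXiv:2610.18070.

\bibitem{Pet} N. Petrosyan, \emph{Simple groups with strong fixed-point properties}, arXiv:2505.15761.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{SW} P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979, 137--203.

\bibitem{Witte} D. Witte, \emph{Arithmetic groups of higher $\mathbb Q$-rank cannot act on $1$-manifolds}, Proc. Amer. Math. Soc. \textbf{122} (1994), 333--340.

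\end{thebibliography}

\end{document}
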